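\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}

\begin{document}

\begin{center}
{\Large \bf The Lattice of Resonances at the Landau Levels for Half-Plane Magnetic Hamiltonians}

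\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} {\small Let $H_{0,D}$ and $H_{0,N}$ be the Dirichlet and Neumann Schr\"odinger operators with constant magnetic field on a half-plane, and let $H_\ell=H_{0,\ell}-V$, $\ell=D,N$, with $V$ compactly supported. The Landau levels $\Lambda_q$ are thresholds which the band functions approach at infinite momentum. We continue the resolvent of $H_\ell$ meromorphically to a logarithmic neighbourhood of each $\Lambda_q$. We then locate the resonances there one by one, for generic $V$ supported in the closure of a smooth Jordan domain $\Omega$, and smooth and non-zero along $\partial\Omega$. In the variable $p$ defined by $E=\Lambda_q\mp e^{-p^2}$, the resonances are simple and form asymptotically a rectangular lattice. Its periods are given by the conformal map of the region between $\Omega$ and the edge onto an annulus. Changing the boundary condition, or the sign of $V$, moves the lattice by half a period. In consequence, resonances accumulate at every Landau level, tangentially to the real axis, for one of $H_D$ and $H_N$. For the other operator they stay away from the Landau levels on every fixed sheet.}

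\section{Introduction}\label{s1}

Put $\cO:=(0,\infty)\times\R$, and denote by $H_{0,D}$ and $H_{0,N}$ the Dirichlet and the Neumann realizations in $L^2(\cO)$ of
$$
-\frac{\partial^2}{\partial x^2}+\Big(-i\frac{\partial}{\partial y}-bx\Big)^2,\qquad b>0 .
$$
A dilation reduces matters to $b=1$, which we assume throughout. For a bounded real potential $V$ with compact support in $\cO$, set
$$
H_\ell:=H_{0,\ell}-V,\qquad \ell=D,N.
$$
The spectrum of $H_{0,\ell}$ is an absolutely continuous half-line containing the Landau levels $\Lambda_q:=2q+1$, $q=0,1,\dots$ These are thresholds of an unusual kind, since the $q$th band function tends to $\Lambda_q$ at a Gaussian rate as the momentum goes to infinity.

On the whole plane, a compactly supported potential of one sign splits each Landau level into a sequence of eigenvalues \cite{rw}. Filonov and Pushnitski \cite{fp} described this sequence in terms of logarithmic capacity. It is natural to ask what becomes of these eigenvalues in the presence of an edge. Bruneau, Miranda and Raikov \cite{bmr} considered the bottom $\Lambda_0$ of the essential spectrum of $H_D$, and $V\ge0$. They showed that the number of eigenvalues below $\Lambda_0-\lambda$ is of order $|\ln\lambda|^{1/2}$; see \cite{bmr1} for edge potentials.

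All the other Landau levels, and in the Neumann case $\Lambda_0$ as well, are embedded in the continuous spectrum. There one expects resonances instead of eigenvalues. The spectral shift function at such thresholds was studied by Bruneau and Miranda \cite{bm}, and for Iwatsuka Hamiltonians by Miranda and Popoff \cite{mp}. The description of the resonances was left as an open problem in \cite[Subsection 2.2, Remark 3]{bm}, where it is pointed out that even a definition was lacking. For a constant field in $\R^3$, where the thresholds are of square-root type, resonances near the Landau levels were defined and counted by Bony, Bruneau and Raikov \cite{bbr1,bbr2}.

The present article treats this problem for both boundary conditions and all Landau levels. We define the resonances near $\Lambda_q$ in the variable $p$ given by $E=\Lambda_q\mp e^{-p^2}$, the upper sign corresponding to $H_D$. Our main result, Theorem \ref{t2}, concerns generic potentials which jump across the boundary of a smooth Jordan domain $\Omega$. It says that in any horizontal half-strip the resonances with large real part are simple and are given by
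$$
p_{n,m}=\frac1X\Big(hn+\ln n+c_q+i\pi(m+\eta)\Big)+O(n^{-1/2}),\qquad n\to\infty,\quad m\in\Z .
$$
Here $h$ is the conformal modulus of $\cO\setminus\overline\Omega$, $X$ is a mean distance from $\partial\Omega$ to the edge, and $c_q$ is explicit. The shift $\eta\in\{0,\frac12\}$ is fixed by the boundary condition and the sign of $V$ on $\partial\Omega$. In the setting of \cite{bmr}, the row $m=0$ consists of the discrete eigenvalues of $H_D$, so we obtain the asymptotics of each of them.

The proof replaces the Birman--Schwinger equation by a sesquilinear form on functions of exponential type, and shows that this form converges to a diagonal form on an annulus. Several of the tools have well-known antecedents. Contour deformation in the fibre variable is used for periodic operators in \cite{g}. Szeg\H{o} functions on multiply connected domains are used as in Widom \cite{w}, and approximate holomorphic functions are corrected by a $\db$-equation as in Hedenmalm and Wennman \cite{hw}. The stability argument follows the pattern of the finite section method \cite{bs}, and multiplicities are counted by a Grushin reduction \cite{sz}.

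Section \ref{s2} contains the statements. The continuation of the resolvent is constructed in Section \ref{s3}, and the resonances are located in Section \ref{s4}.

\section{Statement of the main results}\label{s2}

\subsection{Analytic fibering and continuation of the resolvent}\label{ss21}

The Fourier transform in $y$ decomposes $H_{0,\ell}$ into the Dirichlet or Neumann operators $-\frac{d^2}{dx^2}+(x-k)^2$ on $(0,\infty)$, $k\in\R$. Let $E_{\ell,0}(k)<E_{\ell,1}(k)<\dots$ be their eigenvalues, and let $\psi_{\ell,j}(\cdot;k)$ be real normalized eigenfunctions, analytic in $k$. We will use the following facts (see \cite{dp} for $\ell=D$ and \cite{dh} for $\ell=N$):
\begin{equation}\label{bands}
\begin{gathered}
\lim_{k\to-\infty}E_{\ell,j}(k)=\infty,\qquad \lim_{k\to\infty}E_{\ell,j}(k)=\Lambda_j,\qquad \Lambda_j<E_{D,j}<E_{N,j+1},\\
E_{D,j}'<0,\qquad E_{N,j}'(k)=\big(k^2-E_{N,j}(k)\big)\psi_{N,j}(0;k)^2 .
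\end{gathered}
\end{equation}
From now on $\ell$ and $q$ are fixed, and we usually omit the index $\ell$. Put $\eps:=1$ if $\ell=D$ and $\eps:=-1$ if $\ell=N$. We write $z=x+iy$. Scalar products are linear in the first factor, and $u\otimes v:=\langle\cdot,v\rangle u$.

Let $\Omega$ be a bounded Jordan domain with $C^\infty$ boundary and $\overline\Omega\subset\cO$. Let $V\in L^\infty(\Omega)$ be real, and extend it by zero. For $\im E>0$ define in $L^2(\Omega)$ the operators
$$
\cR_0(E):=\one_\Omega(H_{0,\ell}-E)^{-1}\one_\Omega,\qquad \cR(E):=\one_\Omega(H_{\ell}-E)^{-1}\one_\Omega .
$$
The $q$th Landau level of the whole plane is generated by the functions
$$
e_k(z):=2^{-q}{\rm H}_q(k-x)\,e^{-x^2/2}e^{kz},\qquad k\in\C,
$$
where ${\rm H}_q$ is the Hermite polynomial. Let $\cB$ be their closed linear span in $L^2(\Omega)$, let $P$ be the orthogonal projection onto $\cB$, and put $P^\perp:=I-P$. Finally, set
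$$
E(p):=\Lambda_q-\eps e^{-p^2},\qquad \Sigma(a,R):=\{p\in\C\,|\,\re p>R,\ |\im p|<a\}.
$$
The half-plane $\im E>0$ corresponds to $0<\eps\im p^2<\pi$. Any fixed number of sheets of $\ln(E-\Lambda_q)$ is covered by $\Sigma(a,R)$ once $|E-\Lambda_q|$ is small enough.

\begin{theorem}\label{t1}
For each $a>0$ there exists $R$ such that $\cR_0(E(p))$ extends from the region $0<\eps\im p^2<\pi$ to a holomorphic family of compact operators on $\Sigma(a,R)$. The family $\cR(E(p))$ extends meromorphically, with poles of finite rank. Moreover, the norm limit
$$
\cR_*:=\lim_{\re p\to\infty}P^\perp\cR_0(E(p))P^\perp,\qquad |\im p|<a,
$$
exists.
\end{theorem}

The proof is given in Subsection \ref{ss32}. We call the poles of $\cR(E(p))$ the {\em resonances} of $H_\ell$ near $\Lambda_q$. Since
\begin{equation}\label{resid}
\cR=(I-\cR_0V)^{-1}\cR_0,\qquad (I-\cR_0V)^{-1}=I+\cR V,
\end{equation}
they are also the poles of $(I-\cR_0V)^{-1}$. A resonance is {\em simple} if the latter pole has order one and a residue of rank one.

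\subsection{The lattice of resonances}\label{ss22}

We make the following assumption:
\begin{equation}\label{V}
V \text{ is } C^\infty \text{ in a neighbourhood of } \partial\Omega \text{ in } \overline\Omega, \text{ and does not vanish on } \partial\Omega .
\end{equation}
No sign condition is imposed inside $\Omega$. We say that $V$ is {\em regular} (for the given $\ell$ and $q$) if $u=0$ is the only solution in $L^2(\Omega)$ of
\begin{equation}\label{reg}
PVu=0,\qquad P^\perp u=\cR_*Vu .
\end{equation}
This is a generic condition, comparable to the invertibility hypothesis of \cite{bbr2}.

\begin{proposition}\label{p1}
Assume \eqref{V}.\\
{\rm (i)} The potential $V+t\one_\Omega$ is regular for all sufficiently small real $t\neq0$.\\
{\rm (ii)} $V$ is regular if it does not change sign and $\|V\|_\infty\|\cR_*\|<1$. It is also regular if $\ell=D$, $q=0$ and $V\le0$.
\end{proposition}

Let $w$ map $A:=\cO\setminus\overline\Omega$ conformally onto the annulus $1<|w|<e^h$. We take the edge $\gamma_0:=i\R\cup\{\infty\}$ to correspond to $|w|=1$, and $\gamma_1:=\partial\Omega$ to $|w|=e^h$. Denote by $[\,\cdot\,]_0$ and $[\,\cdot\,]_1$ the mean values over $\gamma_0$ and $\gamma_1$ with respect to $\frac1{2\pi}d\arg w$. Let $\cG$ be the harmonic function in $A$ which vanishes on $i\R\cup\gamma_1$ and for which $\cG-x$ is bounded. Put
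\begin{equation}\label{cq}
\begin{gathered}
X:=[x]_1,\\
c_q:=\frac h2+\ln\frac{2h}{X}+\frac12\big[x^2-\ln|V|\big]_1+\Big(q+\frac12\Big)\big[\ln|\nabla\cG|\big]_0-\Big(q-\frac12\Big)\big[\ln|\nabla\cG|\big]_1 .
\end{gathered}
\end{equation}
Set $\eta:=0$ if $\eps V>0$ on $\partial\Omega$, and $\eta:=\frac12$ if $\eps V<0$ on $\partial\Omega$. Define
$$
p^0_{n,m}:=\frac1X\Big(hn+\ln n+c_q+i\pi(m+\eta)\Big),\qquad n\in{\mathbb N},\quad m\in\Z .
$$

\begin{theorem}\label{t2}
Let $\ell\in\{D,N\}$ and $q\ge0$. Assume that $V$ satisfies \eqref{V} and is regular. Then for each $a>0$ there exist $R$ and $C$ with the following properties.\\
{\rm (i)} Every resonance in $\Sigma(a,R)$ lies in one of the disks $|p-p^0_{n,m}|\le Cn^{-1/2}$.\\
{\rm (ii)} If $p_{n,m}^0\in\Sigma(a,R)$, the corresponding disk contains exactly one resonance $p_{n,m}$, and this resonance is simple.\\
{\rm (iii)} If $\eta=0$, then $\im p_{n,0}=o(n^{-1})$ as $n\to\infty$.
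\end{theorem}

The proof occupies Section \ref{s4}.

\medskip
{\em Remarks}: (i) The periods $h/X$ and $i\pi/X$ depend on $\Omega$ alone. For a disk of radius $r$ centred at distance $d$ from the edge, we have $X=\sqrt{d^2-r^2}$ and $\cosh h=d/r$. The resonances near any one Landau level then determine $d$ and $r$.\\
(ii) The constant $c_q$ does not depend on $\ell$. Thus, in the $p$-plane, the rows for $H_N$ lie half-way between those for $H_D$.\\
(iii) Theorem \ref{t2} does not cover non-regular potentials, potentials which vanish on $\partial\Omega$, or disconnected $\Omega$.

\subsection{Comparison of the Dirichlet and Neumann Hamiltonians}\label{ss23}

Let $\theta:=-\im p^2$. This is the continuous argument of $-\eps(E-\Lambda_q)$, and it labels the sheets. For $c,r>0$ put
$$
{\mathcal U}(c,r):=\big\{0<|E-\Lambda_q|<r,\ \ |\theta|\le c\,\big|\ln|E-\Lambda_q|\big|^{1/2}\big\}.
$$

\begin{corollary}\label{c1}
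Let $V$ be as in Theorem \ref{t2}.\\
{\rm (i)} Suppose that on $\partial\Omega$ we have $V<0$ if $\ell=D$, or $V>0$ if $\ell=N$. Then for $c<\pi/X$ and small $r$ there are no resonances in ${\mathcal U}(c,r)$. The constant $\pi/X$ is optimal. In particular, the eigenvalues of $H_\ell$, embedded or not, do not accumulate at $\Lambda_q$.\\
{\rm (ii)} Suppose that $V$ has the opposite sign on $\partial\Omega$. Then for $c<2\pi/X$ and small $r$ the resonances in ${\mathcal U}(c,r)$ form an infinite sequence $E_n=E(p_{n,0})$, $n\ge n_1$. It satisfies
$$
\theta(E_n)\to0,\qquad \ln|E_n-\Lambda_q|=-X^{-2}\big(hn+\ln n+c_q\big)^2+O(n^{1/2}).
$$
Thus the $E_n$ are real or lie on the first unphysical sheet. They tend to $\Lambda_q$ tangentially to the real axis, from the left if $\ell=D$ and from the right if $\ell=N$.
\end{corollary}

As in \cite{bmr}, let ${\mathcal N}_D(\lambda)$ be the number of eigenvalues of $H_D$ below $\Lambda_0-\lambda$.

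\begin{corollary}\label{c2}
Let $\ell=D$ and $q=0$. If $V$ is as in Theorem \ref{t2} and $V>0$ on $\partial\Omega$, then the discrete eigenvalues $\Lambda_0-\lambda_n$ of $H_D$, taken in increasing order, satisfy for some $n_0\in\Z$
$$
|\ln\lambda_{n+n_0}|^{1/2}=X^{-1}\big(hn+\ln n+c_0\big)+O(n^{-1/2}).
$$
Moreover, for every measurable $V$ with $c_-\one_\Omega\le V\le c_+\one_\Omega$, $c_\pm>0$, we have
$$
{\mathcal N}_D(\lambda)=\frac Xh|\ln\lambda|^{1/2}-\frac1{2h}\ln|\ln\lambda|+O(1),\qquad\lambda\downarrow0 .
$$
\end{corollary}

Both corollaries are proved in Subsection \ref{ss45}.

\section{Proof of the meromorphic continuation}\label{s3}

\subsection{The band function at complex momenta}\label{ss31}

Put $a_q:=2^{q+1}/(q!\sqrt\pi)$.

\begin{lemma}\label{l31}
For each $a>0$ and large $R$ there exist holomorphic functions $\lambda(k)$, ${\sf n}(k)$ and $\Psi_k=e_k+B_k\in H^2(\Omega)$ on $\Sigma(a,R)$ such that
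$$
\lambda(k)=a_qk^{2q+1}e^{-k^2}\big(1+O(k^{-2})\big),\qquad {\sf n}(k)=\tfrac12a_qe^{-k^2}\big(1+O(k^{-2})\big),
$$
and $\|B_k\|_{H^2(\Omega)}\le Ce^{-c\re k}$. For real $k$ we have
$$
E_q(k)=\Lambda_q+\eps\lambda(k),\qquad \psi_q(x;k)e^{iky}=\pm{\sf n}(k)^{1/2}\Psi_k(z).
$$
\end{lemma}

\begin{proof}
The equation $-U''+t^2U=(2\nu+1)U$ has solutions $U_\nu$ and $W_\nu$, entire in $(\nu,t)$, such that
\begin{equation}\label{conn}
U_\nu(-t)=\cos(\pi\nu)\,U_\nu(t)+\Gamma(-\nu)^{-1}W_\nu(t),
\end{equation}
$$
U_\nu(t)=(2t)^\nu e^{-t^2/2}\big(1+O(t^{-2})\big),\qquad W_\nu(t)=\sqrt\pi\,t^{-\nu-1}e^{t^2/2}\big(1+O(t^{-2})\big).
$$
The expansions hold for $|\arg t|\le\pi/5$, locally uniformly in $\nu$, and may be differentiated. These are the parabolic cylinder functions of \cite[12.2.15, 12.9.1, 12.9.2]{nist}, rescaled. In particular $U_q={\rm H}_qe^{-t^2/2}$.

The number $2\nu+1$ is a Dirichlet eigenvalue of the fibre operator if $U_\nu(-k)=0$, and a Neumann eigenvalue if $U_\nu'(-k)=0$. By \eqref{conn}, for $|\nu-q|\le\frac14$ these conditions read
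$$
\frac{1}{\Gamma(-\nu)\cos\pi\nu}=-\eps\,\frac{2^\nu}{\sqrt\pi}\,k^{2\nu+1}e^{-k^2}\big(1+O(k^{-2})\big).
$$
The left-hand side equals $q!(q-\nu)(1+O(\nu-q))$. By Rouch\'e's theorem there is a unique solution $\nu(k)$, which is holomorphic. The function $\lambda(k):=2\eps(\nu(k)-q)$ has the stated asymptotics, and $2\nu(k)+1=E_q(k)$ for real $k$ by \eqref{bands}.

With $\nu=\nu(k)$, set
$$
\Psi_k(z):=(-2)^{-q}e^{k^2/2}U_{\nu}(x-k)e^{iky},\qquad {\sf n}(k):=4^qe^{-k^2}\Big(\int_{-k}^\infty U_\nu(t)^2\,dt\Big)^{-1}.
$$
Apply \eqref{conn} on the part of the path where $\re t<0$. It shows that the integral differs from $\int_\R U_q^2=2^qq!\sqrt\pi$ by an exponentially small term. Next apply \eqref{conn} with $t=k-x$. The first term contributes $e_k+O(|k^Ce^{-k^2}e^{kx}|)$ to $\Psi_k$, and the second contributes $O(|k^Ce^{-kx}|)$. The same bounds hold for derivatives. Since $x\ge c>0$ on $\overline\Omega$, the estimate of $B_k$ follows.
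\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{ss32}

Fix $M>0$, and then a large $t_0$ depending on $M$. We split off the part $k>t_0$ of the $q$th band:
\begin{equation}\label{split}
\cR_0(E)=\cR_{\rm reg}(E)+\frac1{2\pi}\int_{t_0}^\infty\frac{{\sf n}(k)\,\Psi_k\otimes\Psi_{\bar k}}{E_q(k)-E}\,dk .
\end{equation}

(i) {\em The regular part.} The level $\Lambda_q$ is not a critical value of any band function. For $\ell=D$ this is contained in \eqref{bands}. For $\ell=N$, a critical point would satisfy $k^2=\Lambda_q$ and $U_q'(-k)=0$. This is impossible, because $|U_q|$ is strictly monotone from its turning points outwards.

Hence, by \eqref{bands}, the bands meet $\Lambda_q$ at finitely many points, and do so transversally. A small $k$-interval around such a point contributes to $\cR_{\rm reg}$ a Cauchy integral of smooth rank-one operators depending analytically on $k$. Deforming the interval continues this integral from $\im E>0$ to a disk around $\Lambda_q$. On the remaining spectral subspace $H_{0,\ell}-\Lambda_q$ is invertible, and its domain lies in $H^2_{\rm loc}(\cO)$. Thus $\cR_{\rm reg}(E)$ is holomorphic in a disk around $\Lambda_q$. On this disk, it and its adjoint are bounded from $L^2(\Omega)$ to $H^2(\Omega)$.

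(ii) {\em The singular part.} We use the parameter $\varkappa$ defined by $E=\Lambda_q-\eps\lambda(\varkappa)$. The relation $e^{-p^2}=\lambda(\varkappa)$ is a conformal change of variable on far half-strips. It preserves the real axis, and
\begin{equation}\label{pk}
p=\varkappa+O\big(|\varkappa|^{-1}\ln|\varkappa|\big),\qquad dp/d\varkappa\to1 .
\end{equation}
The last term in \eqref{split} equals
\begin{equation}\label{sing}
\frac\eps{2\pi}\int\frac{\Psi_k\otimes\Psi_{\bar k}}{\omega(k,\varkappa)}\,dk,\qquad \omega(k,\varkappa):=\frac{\lambda(k)+\lambda(\varkappa)}{{\sf n}(k)} .
\end{equation}
Write $\varkappa=\kappa+\zeta$ with $\kappa$ large and real and $|\zeta|\le M$. We integrate in \eqref{sing} over the segment $[t_0,t_0+\zeta]$, followed by the half-line $k=t+\zeta$, $t\ge t_0$. On the segment, $\omega\to\lambda(k)/{\sf n}(k)\ne0$ as $\kappa\to\infty$. On the half-line, Lemma \ref{l31} gives
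\begin{equation}\label{om}
\begin{aligned}
\omega(t+\zeta,\kappa+\zeta)={}&2(t+\zeta)^{2q+1}\big(1+O(t^{-2})\big)\\
&+2(\kappa+\zeta)^{2q+1}e^{(t-\kappa)(t+\kappa+2\zeta)}\big(1+O(t^{-2}+\kappa^{-2})\big).
\end{aligned}
\end{equation}
Put $\delta:=1/(8M)$. There are three ranges of $t$. For $t\le\kappa-\delta$, the second term is exponentially small in $\kappa$. For $|t-\kappa|\le\delta$, both terms have arguments in $(-\frac12,\frac12)$. For $t\ge\kappa+\delta$, the second term dominates.

Hence $|\omega|\ge c\,t^{2q+1}$, and $|\omega|$ has Gaussian growth in $t$. So the integral is holomorphic in $\zeta$, and for real $\zeta$ it coincides with the integral in \eqref{split}. The latter is holomorphic in $E$ off the cut $\Lambda_q+\eps[0,\infty)$. As $M$ is arbitrary, we have obtained the continuation of $\cR_0$. That of $\cR$ follows from \eqref{resid} and the analytic Fredholm theorem.

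Finally, $P^\perp\Psi_k=P^\perp B_k$ decays exponentially. By dominated convergence, $P^\perp\cR_0P^\perp$ tends to
\begin{equation}\label{Rstar}
\cR_*=P^\perp\Big(\cR_{\rm reg}(\Lambda_q)+\frac\eps{2\pi}\int\frac{{\sf n}(k)}{\lambda(k)}\,B_k\otimes B_{\bar k}\,dk\Big)P^\perp,
\end{equation}
where the integral is over the same path. It does not depend on $\zeta$, by Cauchy's theorem. \qed

\subsection{Proof of Proposition \ref{p1}}

Let $V_t:=V+t\one_\Omega$, $t\in\C$. The system \eqref{reg} for $V_t$ is the equation
$$
(PV_t+P^\perp-\cR_*V_t)u=0 .
$$
The elements of $\cB$ solve an elliptic equation, so multiplication by a bounded function with compact support in $\Omega$ is compact on $\cB$. By \eqref{V}, $PV_tP$ is therefore Fredholm of index zero on $\cB$ for small $|t|$. The same is then true of $PV_t+P^\perp-\cR_*V_t$ on $L^2(\Omega)$.

A solution $u$ satisfies
\begin{equation}\label{quad}
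\langle u,V_tu\rangle=\langle\cR_*V_tu,V_tu\rangle .
\end{equation}
We have $\im\cR_*\ge0$, since the limit defining $\cR_*$ can be taken from $\im E>0$. The imaginary part of the left-hand side is $-\im t\,\|u\|^2$. Hence $u=0$ if $\im t>0$, and (i) follows from the analytic Fredholm theorem.

For $\ell=D$ and $q=0$ we have $\cR_*\ge0$. So in both cases of (ii), \eqref{quad} with $t=0$ gives $Vu=0$. Then $u\in\cB$ is real analytic and vanishes near $\partial\Omega$, whence $u=0$. \qed

\section{Proof of the asymptotics of the resonances}\label{s4}

Let $\kappa=\kappa_n$ be the large solution of $X\kappa-\ln\kappa=hn$, so that
\begin{equation}\label{kn}
\kappa_n=X^{-1}\big(hn+\ln n+\ln(h/X)\big)+O(n^{-1}\ln n).
\end{equation}
We study the resonances $\varkappa=\kappa_n+\zeta$, $|\zeta|\le M$, as $n\to\infty$. For $M$ large, these disks cover any given far half-strip. All constants are independent of $n$ and $\zeta$. A quantity is {\em negligible} if it is $O(\kappa^{-\infty})$.

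\subsection{Reduction to a sesquilinear form}\label{ss41}

Put $I_n:=[t_0,\kappa+L]$ with $L:=1+2\max_{\overline\Omega}x$, and
$$
\omega_n(t):=t^{2q+1}+\kappa^{2q+1}e^{t^2-\kappa^2},\qquad \omega_\zeta(t):=\omega(t+\zeta,\kappa+\zeta).
$$
By \eqref{om} and the discussion after it,
\begin{equation}\label{omp}
\begin{gathered}
|\omega_\zeta|\asymp\omega_n\ \text{ on } I_n,\qquad \re\omega_\zeta\ge c\,\omega_n\ \text{ on }[t_0,\kappa+\delta],\\
|\omega_\zeta(t)-2t^{2q+1}|\le C\kappa^{2q+1}\big(\kappa^{-1}+e^{-\kappa(\kappa-t)}\big)\ \text{ on }[t_0,\kappa].
\end{gathered}
\end{equation}
To $f\in L^2(I_n)$ we associate an entire function $F$ and two norms:
$$
F(z):=\int_{I_n}e^{tz}f(t)\,dt,\qquad \|f\|_0^2:=\int_{I_n}\omega_n|f|^2dt,\qquad \|f\|_{\cX}^2:=\|f\|_0^2+\|F\|^2_{H^q(\Omega)} .
$$
Similarly, $G$ is associated with $g$. Let $\cX_n$ be $L^2(I_n)$ with the norm $\|\cdot\|_\cX$. Put
$$
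T_\zeta f:=\int_{I_n}\Psi_{t+\zeta}f(t)\,dt=e^{-x^2/2}{\mathcal D}(e^{\zeta z}F)+\int_{I_n}B_{t+\zeta}f(t)\,dt .
$$
Here ${\mathcal D}:=2^{-q}{\rm H}_q(\partial_z-x)$, with $\partial_z$ acting on the holomorphic function only. The operator ${\mathcal D}$ is injective on holomorphic functions, because $\db^q{\mathcal D}$ is a non-zero constant on them. Separating the top derivative, we get
\begin{equation}\label{Q}
T_\zeta f=e^{-x^2/2+\zeta z}F^{(q)}+Q_\zeta f,\qquad \|Q_\zeta f\|_{H^1(\Omega)}\le C\|f\|_\cX .
\end{equation}

By \eqref{split} and \eqref{sing},
$$
\cR_0=\cK+\frac{\eps}{2\pi}T_\zeta\,\omega_\zeta^{-1}\,T_{\bar\zeta}^* .
$$
The operator $\cK=\cK_n(\zeta)$ collects $\cR_{\rm reg}$, the integral over $[t_0,t_0+\zeta]$, and the integral over $t>\kappa+L$. The last integrand is $O(t^Ce^{-t})$ by the choice of $L$. Hence $\cK$ and $\cK^*$ converge as $n\to\infty$, uniformly in $\zeta$, in the norm of operators from $L^2(\Omega)$ to $H^2(\Omega)$.

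Define
$$
\fb_\zeta(f,g):=2\pi\eps\int_{I_n}\omega_\zeta f\bar g\,dt-\langle VT_\zeta f,T_{\bar\zeta}g\rangle,\qquad\text{so that}\quad \overline{\fb_\zeta(f,g)}=\fb_{\bar\zeta}(g,f).
$$
Let $\cA_n(\zeta)$ be the operator from $\cX_n\oplus L^2(\Omega)$ to its antidual given by the form
\begin{equation}\label{form}
\big((f,r),(g,r')\big)\mapsto\fb_\zeta(f,g)-\langle Vr,T_{\bar\zeta}g\rangle+\langle r-\cK Vu,r'\rangle,\qquad u:=r+T_\zeta f .
\end{equation}
It is holomorphic in $\zeta$, uniformly bounded, and Fredholm of index zero. The equation $\cA_n(f,r)=(f^*,r^*)$ means that
$$
2\pi\eps\,\omega_\zeta f=T^*_{\bar\zeta}Vu+f^*,\qquad r=\cK Vu+r^*,
$$
and then $(I-\cR_0V)u=r^*+\frac\eps{2\pi}T_\zeta\omega_\zeta^{-1}f^*$. So each of $\cA_n^{-1}$ and $(I-\cR_0V)^{-1}$ is expressed through the other with holomorphic coefficients. {\em The (simple) resonances are therefore the poles of $\cA_n(\zeta)^{-1}$ (of order and rank one).}

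\subsection{The limit form on the annulus}\label{ss42}

(i) {\em A comparison function.} Smoothness on $\gamma_0$ always refers to the circle $|w|=1$. Let $\cS$ be the space of functions holomorphic in $A$ and smooth up to $\gamma_0\cup\gamma_1$. Smooth real data on $\gamma_0$ and $\gamma_1$ with equal means are the boundary values of the real part of an element of $\cS$. Choose $\phi\in\cS$ with $\re\phi=0$ on $\gamma_0$ and $\re\phi=x-X$ on $\gamma_1$. Then
$$
\cG=x-\re\phi-\frac Xh\ln|w|,\qquad \Phi:=\partial_x\cG-i\partial_y\cG=1-\phi'-\frac Xh\frac{w'}w .
$$
The functions $w$ and $\phi$ extend holomorphically across $\gamma_0$, including $z=\infty$. Both $\cG$ and $x-\cG$ are positive in $A$, and $x-\cG=O(1/|z|)$. Hopf's lemma, applied in the coordinate $w$, gives
\begin{equation}\label{hopf}
\Phi\ge c,\quad 1-\Phi\asymp(1+y^2)^{-1}\ \text{ on }\gamma_0;\qquad \Phi\,dz=i|\Phi||dz|\neq0\ \text{ on }\gamma_1,
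\end{equation}
where $\gamma_1$ is oriented counterclockwise. Define the zero-free function
$$
\Theta:=\kappa^{-q-1/2}\,\frac{e^{\kappa(z-\phi)}\,w^{-n}}{z+1},\qquad\text{so that}\quad |\Theta|=\kappa^{-q-1/2}\,\frac{e^{\kappa\cG}\,\kappa^{(\ln|w|)/h}}{|z+1|}.
$$
We will also need $\jmath:=|z+1|^2|w'/w|$, which is smooth and positive on $\gamma_0\cup\gamma_1$. The function $(z+1)^2w'/w$ has no zeros on the closed annulus, and has winding number one with respect to $w$. Therefore
\begin{equation}\label{jm}
[\ln\jmath]_1-[\ln\jmath]_0=h .
\end{equation}

Fix a thin collar of $\gamma_1$ in $\overline\Omega$ on which $V$ is smooth. Fix a smooth cut-off $\chi$, equal to $1$ on $A$ and near $\gamma_1$, and vanishing in $\Omega$ outside the collar. By Borel's lemma, we extend $w$, $\phi$, and any other given element of $\cS$ to the collar so that its $\db$-derivative vanishes to infinite order on $\gamma_1$. With $d:={\rm dist}(\cdot,\gamma_1)$, we then have
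\begin{equation}\label{Th}
|\Theta|\le C\kappa^{1/2-q}e^{-c\kappa d}\ \text{ in the collar},\qquad \Phi_n:=\frac{\partial_z\Theta}{\kappa\Theta}=\Phi+O(\kappa^{-1}\ln\kappa).
\end{equation}
The second relation holds in $C^\infty$, in the collar and on $\gamma_0$. Consequently $\db(\chi\Theta s)$ is negligible in $C^\infty$ for $s\in\cS$. Moreover, if $a$ is smooth and supported in the collar, and $v\in H^1(\Omega)$, then
\begin{equation}\label{osc}
\kappa^q\|\Theta a\|_{L^2(\Omega)}\le C\sup|a|,\qquad \kappa^q|\langle v,\Theta a\rangle|\le C\kappa^{-1}\|v\|_{H^1(\Omega)}\|a\|_{C^1}.
\end{equation}
The second bound follows by one integration by parts along the curves parallel to $\gamma_1$.

\medskip
(ii) {\em Oscillatory integrals on the edge.} For $\sigma\in C^\infty(\gamma_0)$ put
$$
\hat\sigma(t):=\frac1{2\pi}\int_\R(\Theta\sigma)(iy)\,e^{-ity}dy,
$$
and let $\tilde\sigma(t)$ be the same integral taken over $|y|\le\kappa/2$.

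\begin{lemma}\label{l41}
There exists $c_*>0$ such that, for every $K\ge1$,\\
{\rm (a)} $\|\hat\sigma\|_{L^2(\R)}\le C\kappa^{-q-1/2}\sup|\sigma|$;\\
{\rm (b)} $|\hat\sigma(t)|\le C_K(\kappa+|t|)^{-K}\|\sigma\|_{C^K}$ for $t\le c_*\kappa$;\\
{\rm (c)} $|\hat\sigma(t)|+|\tilde\sigma(t)|\le C\kappa^{-q-1/2}(1+\kappa|t-\kappa|)\|\sigma\|_{C^1}$.
\end{lemma}

\begin{proof}
We have $\Theta(iy)=\kappa^{-q-1/2}(1+iy)^{-1}e^{i\vartheta(y)}$ with a real phase $\vartheta$. By \eqref{hopf},
$$
\vartheta'\ge2c_*\kappa,\qquad \kappa-\vartheta'\asymp\kappa(1+y^2)^{-1},\qquad |\vartheta^{(j+1)}|\le C_j\kappa(1+|y|)^{-2-j},\quad j\ge1 .
$$
Part (a) is Plancherel's theorem, and (b) follows by $K$ integrations by parts.

For $\tilde\sigma$ in (c), integrate by parts once with the phase $\vartheta-\kappa y$ and the amplitude $a:=e^{-i(t-\kappa)y}\sigma/(1+iy)$. The quotient $a/(\vartheta'-\kappa)$ is $O((1+|y|)/\kappa)$. Its derivative is $O\big((1+|t-\kappa|(1+|y|))/\kappa\big)$. This gives the bound for $\tilde\sigma$.

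For $|y|>\kappa/2$ we have $e^{i(\vartheta-\kappa y)}\sigma/(1+iy)=\beta/y+O(\kappa/y^2)$, with the same bounded constant $\beta$ at $\pm\infty$. The integrals $\int_{|y|>\kappa/2}e^{-i\tau y}y^{-1}dy$ are bounded uniformly in $\tau$. This gives the bound for $\hat\sigma$.
\end{proof}

(iii) {\em Boundary means.} For $f\in\cX_n$ let $F^\flat:=\int_{t_0}^\kappa e^{tz}f\,dt$, and set
$$
M_1(\sigma):=[\sigma F/\Theta]_1,\qquad M_0(\sigma):=[\sigma F^\flat/\Theta]_0=\kappa^{2q+1}\int_{t_0}^\kappa f\;\overline{\widehat{\jmath\bar\sigma}}\;dt .
$$
The last equality holds because $1/\Theta=\kappa^{2q+1}|z+1|^2\overline\Theta$ on $i\R$.

\begin{lemma}\label{l42}
There exists $K$, depending only on $q$, such that the following hold.\\
{\rm (a)} $|M_0(\sigma)|\le C\|f\|_0\|\sigma\|_{C^K(\gamma_0)}$ and $|M_1(\sigma)|\le C\|F\|_{H^q(\Omega)}\|\sigma\|_{C^K(\gamma_1)}$.\\
{\rm (b)} For $\sigma\in\cS$,
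$$
|M_1(\sigma)-M_0(\sigma)|\le C\kappa^{-1/2}\|f\|_0\Big(\|\sigma\|_{C^1(\gamma_0)}+\sup_{|z|\ge\kappa/2}|\sigma|\Big).
$$
If $f$ is supported in $[\kappa+\delta,\kappa+L]$, then $M_0=0$, and $\kappa^{-1/2}$ can be replaced by $e^{-\delta\kappa/3}$.\\
{\rm (c)} If $a$ is smooth and supported in the collar, then
$$
\kappa^q\langle F^{(q)},\Theta a\rangle=\pi M_1\Big(\frac{\Phi^q\,\bar a}{|\Phi|\,\jmath}\Big)+O(\kappa^{-1}\ln\kappa)\,\|F\|_{H^q(\Omega)}\|a\|_{C^K}.
$$
{\rm (d)} On compact subsets of $A$ we have $|F/\Theta|\le C\|f\|_\cX$ for large $n$.
\end{lemma}

\begin{proof}
The bound for $M_0$ follows from Lemma \ref{l41}(b) on $[t_0,c_*\kappa]$, and from Lemma \ref{l41}(a) on $[c_*\kappa,\kappa]$.

To treat $\gamma_1$, put $J_j(\sigma):=\kappa^{-j}\oint_{\gamma_1}F^{(j)}\Theta^{-1}\sigma\,dz$ for $0\le j\le q$. Write
$$
\Theta a=\partial_z\big(\Theta a/(\kappa\Phi_n)\big)-\kappa^{-1}\Theta\,\partial_z(a/\Phi_n).
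$$
Green's formula, the identity $\overline\Theta=\kappa^{1-2q}|z+1|^{-2}\Theta^{-1}$ on $\gamma_1$, and \eqref{osc} yield
\begin{equation}\label{green}
\kappa^q\langle F^{(j)},\Theta a\rangle=\frac{\kappa^{j-q}}{2i}J_j\Big(\frac{\bar a}{\overline{\Phi_n}\,|z+1|^2}\Big)+O(\kappa^{-1})\|F^{(j)}\|_{L^2(\Omega)}\|a\|_{C^1}.
\end{equation}
In particular, $|J_j(\sigma)|\le C\kappa^{q-j}\|F\|_{H^q}\|\sigma\|_{C^1}$. Integration by parts along $\gamma_1$ gives
$$
J_j(\sigma)=J_{j+1}(\sigma/\Phi_n)+\kappa^{-1}J_j\big((\sigma/\Phi_n)'\big),
$$
where the prime is $d/dz$ along the curve. Iterate this identity $q$ times, and argue by descending induction on $j$. We find that $|J_j(\sigma)|\le C\|F\|_{H^q}\|\sigma\|_{C^K}$ for all $j\le q$, which completes (a). The identity now also gives
$$
J_q(\sigma)=J_0(\Phi_n^q\sigma)+O(\kappa^{-1})\|F\|_{H^q}\|\sigma\|_{C^K}.
$$
We insert this into \eqref{green} with $j=q$, and use \eqref{Th}, $dz/\overline\Phi=i|dz|/|\Phi|$, and $|dz|/|z+1|^2=|d\arg w|/\jmath$. This proves (c).

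For (b), note that $M_1(\sigma)$ is the integral of $\sigma F\Theta^{-1}\frac{dw}{2\pi iw}$ over any circle of the annulus. The function $e^{-\kappa z}F^\flat$ lies in the Hardy space of $\cO$. So the contribution of $F^\flat$ can be moved to $\gamma_0$, where it equals $M_0(\sigma)$.

For $t=\kappa+\tau$ with $\tau>0$, we integrate $\sigma e^{tz}\Theta^{-1}\frac{dw}{w}$ over the boundary of the half-disk $\{x>0,\ |z|<\kappa/2\}$. The diameter is estimated by Lemma \ref{l41}(c). On the semicircle, $|e^{\kappa z}/\Theta|\le C\kappa^{q+3/2}$ and $|w'|\le C\kappa^{-2}$. Hence the integral is at most $C\kappa^{q+1/2}(1+\kappa\tau)e^{\kappa\tau/2}$ times the stated norm of $\sigma$. Since $\omega_n(t)\ge\kappa^{2q+1}e^{2\kappa\tau}$, both claims in (b) follow from the Cauchy--Schwarz inequality in $t$.

Finally, the Laurent coefficients of $F/\Theta=\sum_jS_jw^j$ are $S_j=M_1(w^{-j})$. Let $\|f\|_\cX\le1$. By (a), $|S_j|\le C(1+j)^Ke^{-jh}$ for $j\ge0$. By (a) and (b), $|S_j|\le C|j|^Ke^{C|j|/\kappa}$ for $j<0$. This proves (d).
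\end{proof}

(iv) {\em Construction of test functions.}

\begin{lemma}\label{l43}
Let $Y\in C^\infty(\cO)$ coincide in $A$ with $\Theta s$, where $s$ is holomorphic in $A$ and smooth up to $\gamma_0$. Then there exists $g=g[Y]\in\cX_n$, linear in $Y$ and supported in $[t_0,\kappa]$, such that for every open $\Omega'\Subset\cO$ and every $K\ge1$,
$$
\|g-\one_{[t_0,\kappa]}\hat s\|_0+\|G-Y\|_{C^q(\Omega')}\le C\big(\|\db Y\|_{C^q}+\kappa^{-K}\|s\|_{C^K(\gamma_0)}\big).
$$
\end{lemma}

\begin{proof}
The function $\db Y$ is supported in $\overline\Omega$. Let $Y_1:=\frac1{\pi z}*\db Y$, so that $\|Y_1\|_{C^q(\Omega')}\le C\|\db Y\|_{C^q}$. Then $Y-Y_1$ is holomorphic in $\cO$, and $e^{-\kappa z}(Y-Y_1)$ is in the Hardy space of $\cO$. By the Paley--Wiener theorem,
$$
Y-Y_1=\int_{-\infty}^\kappa e^{tz}g_1(t)\,dt,\qquad g_1(t)=\hat s(t)+\frac{\one_{t>0}}\pi\int_\Omega e^{-tz}\,\db Y\,dxdy .
$$
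The last term is bounded by $Ce^{-ct}\sup|\db Y|$. Take $g:=\one_{[t_0,\kappa]}g_1$, and estimate the discarded part $t<t_0$ by Lemma \ref{l41}(b).
\end{proof}

For an entire function $F$ with $F/\Theta=\sum_jS_jw^j$ in $A$, put
$$
{\sf e}(F):=\sum_{j\ge0}(1+j)|S_j|+\sum_{j<0}e^{jh/2}|S_j| .
$$
Cauchy's estimates give ${\sf e}(F)\le C\max_{|w|=e^{h/4}}|F/\Theta|$. The next lemma shows that if ${\sf e}(F)$ is small, then $F$ can be reproduced on $\Omega$ at almost no cost on the edge.

\begin{lemma}\label{l44}
Let $\mu$ be either $1$, or $\chi$ times a fixed Laurent polynomial in $w$. For each entire $F$ there exists $g\in\cX_n$ such that
$$
\|g\|_0+\|G-\mu F\|_{H^q(\Omega)}\le C\big({\sf e}(F)+\|F\db\mu\|_{C^q}\big).
$$
\end{lemma}

\begin{proof}
Let $S^-:=\sum_{j<0}S_jw^j$ and $S^+:=\sum_{j\ge0}S_jw^j$. Put $Y:=\mu(F-\chi\Theta S^-)$, which equals $\Theta\mu S^+$ in $A$. We have $\|\mu S^+\|_{C^1(\gamma_0)}\le C{\sf e}(F)$. In the collar, $S^-$ and its derivatives are $O({\sf e}(F))$. By \eqref{Th} and \eqref{osc}, it follows that
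$$
\|Y-\mu F\|_{H^q(\Omega)}+\|\db Y-F\db\mu\|_{C^q}\le C{\sf e}(F).
$$
Now apply Lemma \ref{l43} with $K=1$, and Lemma \ref{l41}(a).
\end{proof}

(v) {\em Diagonalization.} Define
$$
W_0:=\frac{4\pi|\Phi|^{2q+1}}\jmath\ \text{ on }\gamma_0,\qquad W_1:=\frac{\pi|V|e^{-x^2}|\Phi|^{2q-1}}\jmath\ \text{ on }\gamma_1,\qquad \rho_i:=\exp[\ln W_i]_i .
$$
Choose $\alpha\in\cS$ with $2\re\alpha=\ln(W_i/\rho_i)$ on $\gamma_i$, $i=0,1$. Let $\varsigma=\pm1$ be the sign of $V$ on $\partial\Omega$. For $j\in\Z$ set
$$
\begin{gathered}
s_{j,\zeta}:=e^{-\alpha-\zeta\phi}w^j,\qquad g_{j,\zeta}:=g[\chi\Theta s_{j,\zeta}],\qquad \pi_{j,\zeta}(f):=M_1(1/s_{j,\zeta}),\\
d_j(\zeta):=\eps\rho_0-\varsigma\rho_1e^{2X\zeta+2jh}.
\end{gathered}
$$
Thus $\pi_{j,\zeta}(f)$ is the $j$th Laurent coefficient of $e^{\alpha+\zeta\phi}F/\Theta$. For fixed $j$, both $g_{j,\zeta}$ and $\pi_{j,\zeta}$ are holomorphic in $\zeta$ and uniformly bounded. By Lemma \ref{l43}, $\pi_{j,\zeta}(g_{j,\zeta})-1$ is negligible.

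Lemmas \ref{l43} and \ref{l41}(b), together with \eqref{Th}, also show that, up to a negligible term in $L^2(\Omega)$,
\begin{equation}\label{Tg}
T_\zeta g_{j,\zeta}=\kappa^q\Theta a_n,\qquad a_n=\chi e^{-x^2/2+\zeta z}\Phi^qs_{j,\zeta}+O(\kappa^{-1}\ln\kappa)\ \text{ in }C^\infty,
\end{equation}
with $a_n$ supported in the collar.

\begin{proposition}\label{p45}
For fixed $j$ and $\|f\|_\cX\le1$,
\begin{align}
\fb_\zeta(f,g_{j,\bar\zeta})&=d_j(\zeta)\,\pi_{j,\zeta}(f)+O(\kappa^{-1/2}),\label{pair}\\
\fb_\zeta(g_{j,\zeta},f)&=d_j(\zeta)\,\overline{\pi_{j,\bar\zeta}(f)}+O(\kappa^{-1/2}).\label{pair2}
\end{align}
\end{proposition}

\begin{proof}
Write $s:=s_{j,\bar\zeta}$. In the first term of $\fb_\zeta$ we may replace $g_{j,\bar\zeta}$ by $\one_{[t_0,\kappa]}\hat s$, with a negligible error. The range $t\le c_*\kappa$ is negligible too. On $[c_*\kappa,\kappa]$ we have $\|f\|_{L^2}\le C\kappa^{-q-1/2}$, and Lemma \ref{l41}(a),(c) gives
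$$
\big\|(\kappa^{-1}+e^{-\kappa(\kappa-t)})\hat s\big\|_{L^2(c_*\kappa,\kappa)}\le C\kappa^{-q-1}.
$$
By \eqref{omp}, replacing $\omega_\zeta$ by $2t^{2q+1}$ therefore costs $O(\kappa^{-1/2})$. Further, $t^{2q+1}\hat s=\kappa^{2q+1}\hat\sigma$, where
$$
\sigma:=\Theta^{-1}(-i\kappa^{-1}\partial_y)^{2q+1}(\Theta s)=\Phi^{2q+1}s+O(\kappa^{-1}\ln\kappa)\quad\text{in }C^\infty(\gamma_0).
$$
Hence the first term of $\fb_\zeta$ equals $\eps M_0(W_0\bar s)+O(\kappa^{-1/2})$.

In the second term we use \eqref{Q} and \eqref{Tg}. By \eqref{osc}, the contribution of $Q_\zeta f$ is $O(\kappa^{-1})$. Lemma \ref{l42}(c) then gives
$$
\langle VT_\zeta f,T_{\bar\zeta}g_{j,\bar\zeta}\rangle=\varsigma M_1(W_1e^{2\zeta x}\bar s)+O(\kappa^{-1}\ln\kappa).
$$
By the choice of $\alpha$ and $\phi$,
$$
W_0\bar s=\rho_0/s_{j,\zeta}\ \text{ on }\gamma_0,\qquad W_1e^{2\zeta x}\bar s=\rho_1e^{2X\zeta+2jh}/s_{j,\zeta}\ \text{ on }\gamma_1 .
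$$
Now \eqref{pair} follows from Lemma \ref{l42}(b), and \eqref{pair2} by conjugation.
\end{proof}

\subsection{Uniform invertibility}\label{ss43}

Call a sequence $g_n\in\cX_n$ {\em low} if it is of one of the following two types.
\begin{itemize}
\item[(L1)] $g_n$ is a fixed function in $L^2(t_0,\infty)$ with bounded support.
\item[(L2)] $g_n$ is given by Lemma \ref{l44} with $\mu=1$ and $F=e^{kz}$, for a fixed $k\in\C$.
\end{itemize}
In case (L2), ${\sf e}(e^{kz})$ is negligible, and hence so are $\|g_n\|_0$ and $\|T_\zeta g_n-e_{k+\zeta}\|_{L^2}$. Low sequences are bounded in $\cX_n$. They satisfy $\pi_{j,\zeta}(g_n)\to0$: in case (L1) because $\Theta$ is exponentially large inside $A$, and in case (L2) by Lemma \ref{l42}(a),(b).

The regularity of $V$ is used only in the next lemma.

\begin{lemma}\label{l46}
Let $V$ be regular. Along a sequence of indices $n$, let $\zeta_n\to\zeta$, and let $(f_n,r_n)$ be bounded in $\cX_n\oplus L^2(\Omega)$. Put $u_n:=r_n+T_{\zeta_n}f_n$. Assume that $r_n-\cK Vu_n\to0$ in $L^2(\Omega)$, and that
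\begin{equation}\label{low}
2\pi\eps\int\omega_{\zeta_n}f_n\bar g_n\,dt-\langle Vu_n,T_{\bar\zeta_n}g_n\rangle\to0
\end{equation}
for every low sequence $g_n$. Then $F_n\rightharpoonup0$ in $H^q(\Omega)$, while $r_n\to0$ and $Q_{\zeta_n}f_n\to0$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, let $u$, $f$ and $F$ be the weak limits of $u_n$, $f_n$ and $F_n$ in $L^2(\Omega)$, $L^2(t_0,\infty)$ and $H^q(\Omega)$. Sequences of type (L2) give $\langle Vu,e_k\rangle=0$ for all $k$, that is, $PVu=0$. Sequences of type (L1) then give
$$
f(t)=\frac\eps{2\pi}\,\frac{{\sf n}(t+\zeta)}{\lambda(t+\zeta)}\,\langle Vu,B_{t+\bar\zeta}\rangle .
$$
Now pass to the limit in $P^\perp u_n=P^\perp r_n+P^\perp\int B_{t+\zeta_n}f_n\,dt$. Comparing the result with \eqref{Rstar}, we get $P^\perp u=\cR_*Vu$. Hence $u=0$ and $f=0$.

By compactness, $r_n\to0$ and $\int B_{t+\zeta_n}f_n\,dt\to0$ strongly. Therefore ${\mathcal D}(e^{\zeta z}F)=0$, and so $F=0$. By Rellich's theorem, the derivatives of $F_n$ of order less than $q$ tend to zero strongly. This gives $Q_{\zeta_n}f_n\to0$.
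\end{proof}

Fix $j\in\Z$. On $\cX_n\oplus L^2(\Omega)$ consider the functionals
$$
\pi(f,r):=\pi_{j,\zeta}(f),\qquad \pi^\sharp(g,r'):=\overline{\pi_{j,\bar\zeta}(g)} .
$$
The second is antilinear, and both are holomorphic in $\zeta$.

\begin{proposition}\label{p47}
Let $V$ be regular, let $\tau\in\{0,1\}$, and let $Z$ be a compact subset of $\{|\zeta|\le M\}$. Assume that $d_i+\tau\delta_{ij}$ has no zeros in $Z$, for any $i\in\Z$. Then for large $n$ and $\zeta\in Z$ the operator $\cA_n(\zeta)+\tau\pi^\sharp\pi$ has a uniformly bounded inverse.
\end{proposition}

\begin{proof}
The operator has index zero. So if the claim fails, there exist $\zeta_n\to\zeta$ in $Z$ and unit vectors $(f_n,r_n)$ whose images tend to zero. Lemma \ref{l46} applies to them. Thus $r_n\to0$, $Q_{\zeta_n}f_n\to0$, $F_n\rightharpoonup0$ in $H^q(\Omega)$, and
\begin{equation}\label{eq0}
\fb_{\zeta_n}(f_n,g_n)+\tau\,\pi_{j,\zeta_n}(f_n)\,\overline{\pi_{j,\bar\zeta_n}(g_n)}\to0
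\end{equation}
for every bounded sequence $g_n\in\cX_n$. We show in three steps that $\|f_n\|_\cX\to0$, which is a contradiction.

{\em Step 1: the annulus.} Take $g_n=g_{i,\bar\zeta_n}$. By Lemma \ref{l43}, $\pi_{j,\bar\zeta_n}(g_n)\to\delta_{ij}$. Hence \eqref{pair} and the assumption on $Z$ give $\pi_{i,\zeta_n}(f_n)\to0$ for each $i$. In particular, the second term in \eqref{eq0} can be dropped. By Lemma \ref{l42}(d) and Montel's theorem, $F_n/\Theta\to0$ locally uniformly in $A$. Therefore ${\sf e}(F_n)\to0$.

{\em Step 2: the domain $\Omega$.} Laurent polynomials in $w$ are dense in $C(\gamma_1)$. So we can choose $\mu$ as in Lemma \ref{l44} with $\re(Ve^{2\zeta x}\bar\mu)>0$ on $\gamma_1$. The functions $F_n$ tend to zero locally uniformly in $\Omega$, and $|F_n^{(i)}|\le C_id^{-i-1}$. Since $\db\mu$ vanishes to infinite order on $\gamma_1$, we get $\|F_n\db\mu\|_{C^q}\to0$.

Lemma \ref{l44} now provides $g_n$ with $\|g_n\|_0\to0$ and $G_n-\mu F_n\to0$ in $H^q(\Omega)$. For this sequence, \eqref{eq0} and \eqref{Q} yield
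$$
\int_\Omega Ve^{-x^2+2\zeta x}\,\bar\mu\,|F_n^{(q)}|^2\,dxdy\to0 .
$$
The weight has positive real part near $\gamma_1$, and $F_n^{(q)}\to0$ uniformly away from $\gamma_1$. Hence $\|F_n\|_{H^q(\Omega)}\to0$. Consequently \eqref{eq0} reduces to
\begin{equation}\label{eq1}
\int\omega_{\zeta_n}f_n\bar g_n\,dt\to0\quad\text{for every bounded sequence }g_n\in\cX_n .
\end{equation}

{\em Step 3: the edge.} Put $\tilde f_n:=\one_{t>\kappa+\delta}\,f_n\,\omega_{\zeta_n}/|\omega_{\zeta_n}|$, and let $S_i$ be the Laurent coefficients of $\tilde F_n/\Theta$. By Lemma \ref{l42}(b),
$$
|S_i|\le Ce^{-\delta\kappa/3}(1+|i|)e^{C|i|/\kappa}.
$$
Cauchy's estimate on $|w|=e^{h/2}$ gives $|S_i|\le e^{C\kappa-ih/2}$. Use the second bound for $i>C'\kappa$, with $C'$ large, and the first one for all other $i$. We find that ${\sf e}(\tilde F_n)\to0$.

Lemma \ref{l44} with $\mu=1$ gives $g_n$ such that $\|g_n\|_0\to0$ and $\tilde f_n-g_n$ is bounded in $\cX_n$. Testing \eqref{eq1} with $\tilde f_n-g_n$, we obtain $\int_{t>\kappa+\delta}|\omega_{\zeta_n}||f_n|^2dt\to0$. Finally, test \eqref{eq1} with $f_n$ itself and take real parts. By \eqref{omp}, $\|f_n\|_0\to0$.
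\end{proof}

\subsection{End of the proof of Theorem \ref{t2}}\label{ss44}

(i) {\em Location and multiplicity.} The zeros of $d_j$ are simple and are given by
$$
X\zeta=-jh+\tfrac12\ln(\rho_0/\rho_1)+i\pi(m+\eta),\qquad m\in\Z .
$$
Different $d_j$ have no common zeros. By \eqref{jm} and \eqref{cq}, $\frac12\ln(\rho_0/\rho_1)=c_q-\ln(h/X)$. In view of \eqref{kn}, such a zero satisfies
$$
\kappa_n+\zeta=p^0_{n-j,m}+O(n^{-1}\ln n).
$$
Proposition \ref{p47} with $\tau=0$ shows that, for large $n$, there are no resonances outside arbitrarily small fixed disks around these zeros.

Let $Z$ be such a disk, centred at a zero $\zeta_0$ of $d_j$. We may assume that $|d_j|\le\frac12$ on $Z$. By Proposition \ref{p47}, $\tilde\cA:=\cA_n+\pi^\sharp\pi$ has a uniformly bounded inverse on $Z$. Put
$$
\xi(\zeta):=\tilde\cA^{-1}\pi^\sharp,\qquad D_n(\zeta):=1-\pi(\xi(\zeta)).
$$
Then
\begin{equation}\label{gr}
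\cA_n\xi=D_n\pi^\sharp,\qquad \cA_n^{-1}=\tilde\cA^{-1}+D_n^{-1}\,\xi\;\pi\tilde\cA^{-1}.
\end{equation}
The operator $\cK^*$ is uniformly bounded from $L^2(\Omega)$ to $H^1(\Omega)$. So \eqref{Tg} and \eqref{osc} imply
\begin{equation}\label{Kg}
\|\cK VT_\zeta g_{j,\zeta}\|_{L^2}=O(\kappa^{-1}).
\end{equation}
Together with \eqref{pair2}, this gives $\tilde\cA(g_{j,\zeta},0)=(1+d_j)\pi^\sharp+O(\kappa^{-1/2})$. Therefore
\begin{equation}\label{xi}
\xi=\frac{(g_{j,\zeta},0)}{1+d_j}+O(\kappa^{-1/2}),\qquad D_n=\frac{d_j}{1+d_j}+O(\kappa^{-1/2}).
\end{equation}
By Rouch\'e's theorem, $D_n$ has exactly one zero $\zeta_n$ in $Z$. This zero is simple, and $\zeta_n=\zeta_0+O(\kappa^{-1/2})$. By \eqref{gr}, it is the only pole of $\cA_n^{-1}$ in $Z$, and it has order and rank one. Returning to the variable $p$ by \eqref{pk}, we obtain parts (i) and (ii) of the theorem.

\medskip
(ii) {\em The width of the resonances in the real row.} Suppose now that $\zeta_0$ is real. Let $(f_n,r_n):=\xi(\zeta_n)$, which lies in the kernel of $\cA_n(\zeta_n)$. By \eqref{xi},
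$$
(f_n,r_n)=(g_{j,\zeta_n},0)+\kappa^{-1/2}(f_n',r_n'),
$$
where $(f_n',r_n')$ is bounded. Moreover, $\cA_n(f_n',r_n')=-\kappa^{1/2}\cA_n(g_{j,\zeta_n},0)$.

For every low sequence $g_n$ we have $\fb_{\zeta_n}(g_{j,\zeta_n},g_n)=O(\kappa^{-1})$. Indeed, the integral over $I_n$ is negligible, by Lemma \ref{l41}(b) in case (L1), and because $\|g_n\|_0$ is negligible in case (L2). The other term is $O(\kappa^{-1})$ by \eqref{Tg} and \eqref{osc}. In view of \eqref{Kg}, Lemma \ref{l46} applies to $(f_n',r_n')$. It gives $\|r_n\|_{L^2}=o(\kappa^{-1/2})$.

Since $r_n=\cK Vu_n$ is bounded in $H^2(\Omega)$, we also have $\|r_n\|_{H^1}\to0$. Now test the equation $\cA_n(f_n,r_n)=0$ with $(f_n,0)$, and use \eqref{Tg} and \eqref{osc} once more. Here we may replace $T_{\bar\zeta_n}g_{j,\zeta_n}$ by an expression $\kappa^q\Theta a_n$ with $a_n$ bounded in $C^\infty$, exactly as in \eqref{Tg}. We get
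\begin{equation}\label{small}
\fb_{\zeta_n}(f_n,f_n)=\langle Vr_n,T_{\bar\zeta_n}f_n\rangle=O(\kappa^{-1})\|r_n\|_{H^1}+O(\kappa^{-1/2})\|r_n\|_{L^2}=o(\kappa^{-1}).
\end{equation}

The functions $\beta_n(\zeta):=\fb_\zeta(f_n,f_n)$ are holomorphic, uniformly bounded, and real for real $\zeta$. Abbreviate $g_\zeta:=g_{j,\zeta}$. We have $\|f_n-g_{\zeta_0}\|_\cX\to0$ and $\|g_\zeta-g_{\zeta_0}\|_\cX\le C|\zeta-\zeta_0|$. Write
$$
\fb_\zeta(g_{\zeta_0},g_{\zeta_0})=\fb_\zeta(g_{\zeta_0},g_{\bar\zeta})+\fb_\zeta(g_\zeta,g_{\zeta_0}-g_{\bar\zeta})+\fb_\zeta(g_{\zeta_0}-g_\zeta,g_{\zeta_0}-g_{\bar\zeta}).
$$
Applying Proposition \ref{p45} to the first two terms, we find
$$
\beta_n(\zeta)=d_j(\zeta)+O(|\zeta-\zeta_0|^2)+o(1).
$$
Hence every locally uniform limit of $\beta_n$ has derivative $d_j'(\zeta_0)=-2\eps X\rho_0$ at $\zeta_0$. It follows that
$$
\im\beta_n(\zeta_n)=(-2\eps X\rho_0+o(1))\im\zeta_n .
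$$
By \eqref{small}, $\im\zeta_n=o(\kappa^{-1})$. Together with \eqref{pk}, this proves part (iii). \qed

\subsection{Proof of Corollaries \ref{c1} and \ref{c2}}\label{ss45}

We have $|\ln|E-\Lambda_q||=\re p^2$ and $\theta=-2\re p\,\im p$. So, as $\re p\to\infty$, the region ${\mathcal U}(c,r)$ is described by $|\im p|\le\frac c2+o(1)$. The rows of resonances lie asymptotically at the heights $\pi(m+\eta)/X$, and Theorem \ref{t2}(iii) gives $\theta(E_n)\to0$.

An eigenfunction of $H_\ell$ cannot be annihilated by $V$, since $H_{0,\ell}$ has no eigenvalues. Hence each eigenvalue of $H_\ell$ near $\Lambda_q$, other than $\Lambda_q$, is a pole of $I+\cR V$, and the rank of the residue equals its multiplicity. These observations prove Corollary \ref{c1}.

Let $\ell=D$ and $q=0$. Then the region $|\theta|<\pi$ is part of the resolvent set of $H_{0,D}$, and the poles in it are exactly the discrete eigenvalues of $H_D$. By Corollary \ref{c1}(ii), for large $n$ these are the $E(p_{n,0})$. This gives the first claim of Corollary \ref{c2}. Solving for $n$ gives the second claim for regular $V$ satisfying \eqref{V}. By Proposition \ref{p1}(i), a general $V$ as in the corollary lies between two regular positive multiples of $\one_\Omega$. The mini-max principle completes the proof. \qed

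\end{document}
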